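\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\defi}[1]{\emph{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

{\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
}
{\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
}

\begin{document}

\title{The global $\mu$-constant theorem in three variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take a continuous deformation of a polynomial $\Cc^3\to\Cc$ with isolated critical points, which preserves the Euler characteristic of the generic fibre and the number of atypical values. We first show that the topological type is preserved if the degree is constant and the singularities at infinity are isolated. This is the dimension excluded from the theorem of Bodin and Tib\u ar. We then remove both the hypothesis on the degree and the hypothesis at infinity, provided that all components of fibres have non-negative logarithmic Kodaira dimension and that the generic fibre is of log general type or has no first homology. In both situations the Euler characteristic alone forces the bifurcation set to move continuously.
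\end{abstract}

\maketitle

\section{Introduction}

Throughout, a \defi{family} $(f_s)_{s\in[0,1]}$ consists of polynomials $\Cc^3\to\Cc$ of bounded degree, with isolated critical points, whose coefficients vary continuously with $s$. Each $f_s$ is a locally trivial $C^\infty$ fibration outside a smallest finite set $\B(s)\subset\Cc$, the \defi{bifurcation set}, whose elements are the \defi{atypical values}. Let $G(s)$ be the generic fibre and $\mu(s)$ the sum of the Milnor numbers of the critical points. We define $\lambda(s)$ by
$$\chi(G(s))=1+\mu(s)+\lambda(s).$$
For isolated singularities at infinity this is the usual Milnor number at infinity. Two polynomials $f,g$ are \defi{topologically equivalent} if $\Psi\circ f=g\circ\Phi$ for some homeomorphisms $\Phi$ of $\Cc^3$ and $\Psi$ of $\Cc$.

The global $\mu$-constant problem asks whether the two integers $\mu(s)+\lambda(s)$ and $\#\B(s)$ control the topological type; see \cite{HZ,Bo1,BT,Ti}. Bodin and Tib\u ar \cite{BT} proved that they do in $n\neq3$ variables, if the degree is constant and the singularities at infinity are isolated. For $n=3$ their condition at infinity says that the homogeneous part of top degree is square-free. As in the local theorem of L\^e and Ramanujam \cite{LR}, three variables are excluded because the $h$-cobordism theorem is not available. Our first result is the missing case.

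\begin{theorem}
\label{th:BT}
Let $(f_s)$ be a family of constant degree whose homogeneous parts of top degree are square-free. If $\mu(s)+\lambda(s)$ and $\#\B(s)$ are constant, then $f_0$ and $f_1$ are topologically equivalent.
\end{theorem}

So the theorem of \cite{BT} holds in every dimension.

We now turn to the degree. In \cite{Bo2} Bodin removed the hypothesis on the degree for Newton non-degenerate polynomials in two variables. He also proved the continuity of the bifurcation set for them, and asked about degenerate polynomials and about more variables. In three variables we obtain these two conclusions with no non-degeneracy, no control of the degree and no hypothesis on the singularities at infinity. What we have to exclude is a class of ruled fibres.

Let $X$ be an irreducible normal affine surface. Choose a completion $\bar X$ which is smooth along $\Gamma=\bar X\setminus X$, with $\Gamma$ a simple normal crossing (snc) divisor. We call $X$ \defi{elementary} if
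$$(K_{\bar X}+\Gamma)\cdot C<0\quad\text{for some nef effective divisor $C$ supported on $\Gamma$.}$$
Pulling back and pushing forward $C$ shows that the completion does not matter. If $X$ is elementary then no multiple of $K_{\bar X}+\Gamma$ is effective, so the smooth locus of $X$ has logarithmic Kodaira dimension $-\infty$. Examples are $\Cc^2$, $\Cc^*\times\Cc$ and the Milnor fibres of simple singularities. A polynomial with isolated critical points is \defi{admissible} if
\begin{enumerate}
\item no irreducible component of a fibre is elementary, and
\item its generic fibre $G$ is of log general type, or $H_1(G,\Zz)=0$.
\end{enumerate}
The equality $H_1(G,\Zz)=0$ holds when the singularities at infinity are isolated in any of the usual senses, since $G$ is then a bouquet of $2$-spheres \cite{Br,Ti}.

\begin{theorem}
\label{th:adm}
Let $(f_s)$ be a family of admissible polynomials, whose degree may vary. If $\mu(s)+\lambda(s)$ and $\#\B(s)$ are constant, then $f_0$ and $f_1$ are topologically equivalent.
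\end{theorem}

\begin{remark*}
The two integers are not enough for arbitrary families. Put $g=x(1+xy)$ and $f_s=g\,(1+sgz)$. For all $s$ there is no critical point, $\B(s)=\{0\}$ and $\chi(G(s))=0$. But $G(0)\cong\Cc^*\times\Cc$, while $G(s)\cong\Cc^*\times\Cc^*$ for $s\ne0$.
\end{remark*}

A polynomial is \defi{tame} if its gradient is bounded away from $0$ outside a compact set. Convenient non-degenerate polynomials are tame \cite{Br}. For tame families admissibility can be read on the intersection form of one member.

\begin{corollary}
\label{cor:tame}
Let $(f_s)$ be a family of tame polynomials, whose degree may vary, such that the intersection form on $H_2(G(0),\Zz)$ is not negative definite. If $\mu(s)$ and the number of critical values are constant, then $f_0$ and $f_1$ are topologically equivalent.
\end{corollary}

The condition on the form holds, for instance, if the monodromy group of $f_0$ is infinite. Without the hypothesis on $\#\B(s)$ we still get the following.

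\begin{theorem}
\label{th:cont}
Let $(f_s)$ be a family as in Theorem \ref{th:BT} or Theorem \ref{th:adm}, where only $\mu(s)+\lambda(s)$ is assumed constant. Then $\B(s)$ depends continuously on $s$ for the Hausdorff distance; in particular it is continuous and closed in the sense of \cite{Bo2}. Moreover the fibrations of $f_0$ and $f_1$ over a large circle are isomorphic.
\end{theorem}

The local $\mu$-constant problem in three variables was recently solved in the preprint \cite{OAI}. We use that result at the affine critical points, in paragraph \ref{ssec:aff} and nowhere else. Our work concerns infinity, where the $h$-cobordism theorem is replaced by Proposition \ref{pr:main} on families of affine surfaces. Its proof uses the cancellation of Euler characteristics of \cite{OAI}, which combines a semistable minimal model with the logarithmic Bogomolov--Miyaoka--Yau inequality. But when the degree jumps there is no germ over which the minimal model program can be run, and the ordinary program would modify the affine surface under study. We run a program only on the components that appear at infinity, giving up projectivity as Kulikov did for K3 surfaces \cite{Ku}. A second, crepant, program then produces the product structure. The reduction to algebraic families by constructibility is taken from \cite{BT}.

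Two questions remain open here. Does Theorem \ref{th:BT} hold without the hypothesis on the degree when some fibre is elementary? Does Corollary \ref{cor:tame} hold for negative definite forms?

\section{Tools}

\subsection{Definitions}

We write $\Bb_R$ for the closed ball of radius $R$ in $\Cc^3$. A manifold $W$ with compact boundary is a \defi{product} if it is diffeomorphic to $\partial W\times[0,\infty)$. For lc, dlt, plt and klt pairs we follow \cite{KM}. We use the base point free theorem, the finite generation of klt canonical rings and the theory of lc centres for projective morphisms of complex analytic spaces \cite{F2,F3}.

\subsection{Two known results}

\begin{theorem}[{\cite[Theorem 1.1]{OAI}}]
\label{th:local}
Let $g_s:(\Cc^3,0)\to(\Cc,0)$ be a holomorphic one-parameter family of isolated singularities with constant Milnor number. There are germs of homeomorphisms $h_s$ of $(\Cc^3,0)$, defined on a common neighbourhood and jointly continuous in $s$, with $h_0=\mathrm{id}$ and $g_s\circ h_s=g_0$ for small $s$.
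\end{theorem}

\begin{theorem}[{\cite{La}, see also \cite[Chapter 10]{K+}}]
\label{th:BMY}
Let $(S,\Gamma)$ be a projective dlt surface with $\Gamma$ reduced and $K_S+\Gamma$ nef. Let $G_p$ be the local fundamental group at a point $p$ of $S^\circ=S\setminus\Gamma$. Then
$$0\le\tfrac13(K_S+\Gamma)^2\le\chi(S^\circ)-\sum_{p\in\operatorname{Sing}S^\circ}\Big(1-\frac1{|G_p|}\Big).$$
\end{theorem}

\subsection{Threefold pairs}

In this paragraph $(Y,\Theta)$ is an analytic dlt threefold, and the components of $\Theta$ are $\Qq$-Cartier. The first lemma is a contraction theorem of Das and Hacon \cite{DH}. We recall the proof because our $Y$ will not be compact.

\begin{lemma}
\label{lem:contr}
Let $S$ be a compact component of $\lfloor\Theta\rfloor$. Let $M$ be a $\Qq$-Cartier divisor on $Y$ such that $M|_S$ is semiample, and let $g$ be the contraction of $S$ that it defines. If $-S$ and $-(K_Y+\Theta)$ are $g$-ample, there is a proper bimeromorphic morphism from $Y$ onto a normal space which is an isomorphism off $S$ and has on $S$ the same fibres as $g$.
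\end{lemma}

\begin{proof}
Write $(K_Y+\Theta)|_S=K_S+\Theta_S$. The sheaves $\OO_Y(-kS)$ are Cohen--Macaulay \cite[5.25]{KM}. So $\mathcal G_k=\OO_Y(-kS)/\OO_Y(-(k+1)S)$ is a reflexive sheaf $\OO_S(G_k)$ of rank one. At a general point of a curve of $S$, the pair $(Y,S)$ is transversally a cyclic quotient of some order $r$, and the different has coefficient $1-1/r$. Hence $G_k\sim_\Qq-kS|_S-\Delta_k$ with $0\le\Delta_k\le\Theta_S$. Then $G_k-(K_S+\Theta_S-\Delta_k)$ is $g$-ample, and $R^1g_*\mathcal G_k=0$ for $k\ge0$ by Kawamata--Viehweg vanishing.

Let $A=mS$ be Cartier. By Serre vanishing on the image of $g$, the sections of a large multiple of $M$ lift from $S$ to $A$. So $g$ extends to a morphism $g_A$ on $A$ with the same fibres. The sheaf $\OO_A(-A)$ is $g_A$-ample. We have $R^1g_{A*}\OO_A(-jA)=0$ for $j>0$, because these sheaves are filtered by the $\mathcal G_k$. These are the two hypotheses of Fujiki's theorem \cite[Theorem 2]{Fk}, which blows down $Y$ along $g_A$. We normalize the result.
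\end{proof}

Let $S_1,\dots,S_r$ be the components of $\lfloor\Theta\rfloor$ through a point $p$. Taking roots of local equations of Cartier multiples of the $S_i$ gives a finite abelian cover $(Y',p')\to(Y,p)$. It is \'etale in codimension one and off $\bigcup S_i$, and the preimages $S_i'$ are Cartier. We call it the \defi{Cartier cover}.

\begin{lemma}[{compare \cite[16.15]{K+}}]
\label{lem:cover}
If $r=1$ then $S_1'$ is normal. If $r\ge2$ then $Y'$ is smooth and the $S_i'$ are coordinate planes.
\end{lemma}

\begin{proof}
If $r=1$ the pair is plt, and so is its cover. If $r=3$ the pair is snc at $p$. If $r=2$ then $p'$ is not an lc centre, so $S_1'\cap S_2'$ is the minimal lc centre through $p'$ and is a smooth curve. As a scheme it is a generically reduced complete intersection in the Cohen--Macaulay space $Y'$, hence reduced. So $Y'$ is smooth.
\end{proof}

\begin{lemma}
\label{lem:milnor}
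Let $s$ be a function on a threefold germ whose scheme-theoretic zero fibre is a quotient surface singularity. The nearby fibre $M$, taken in a small ball, has $\chi(M)\ge1$.
\end{lemma}

\begin{proof}
$M$ is a connected Stein surface with quotient singularities, so $H_1(M,\partial M;\Qq)=H^3(M;\Qq)=0$. Its boundary has finite fundamental group. Hence $\chi(M)=1+b_2(M)$.
\end{proof}

\subsection{Collars}

Here $L$ is a closed manifold.

\begin{lemma}
\label{lem:collar}
A smooth bundle $O$ with fibre $L\times[0,\infty)$ is isomorphic, relative to its fibrewise boundary $\partial O$, to $\partial O\times[0,\infty)$.
\end{lemma}

\begin{proof}
The diffeomorphisms of $L\times[0,\infty)$ that fix $L\times\{0\}$ pointwise form a contractible group. Indeed, conjugation by the dilations of $[0,\infty)$ retracts it onto the convex set of maps $(y,r)\mapsto(y,a(y)r)$ with $a>0$.
\end{proof}

\begin{lemma}
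\label{lem:disc}
Let $O$ and $O'$ be submersions onto a closed disc $\delta$ centred at $0$, both with fibrewise boundary $L\times\delta$. Suppose that they are bundles over $\delta\setminus\{0\}$ and that their fibres over $0$ are products. Then any isomorphism $O|_{\partial\delta}\to O'|_{\partial\delta}$ equal to the identity on $L\times\partial\delta$ extends to an isomorphism $O\to O'$ over $\delta$ equal to the identity on $L\times\delta$.
\end{lemma}

\begin{proof}
Choose connections that induce the product structure of $L\times\delta$, and transport the central fibre $L\times[0,\infty)$ along the radii of $\delta$. Each compact subset can be transported for some positive time. We get open embeddings $e,e'$ over $\delta$ of $\{(y,r,t): r<2\varrho(t)\}$ into $O,O'$. Here $\varrho$ is a smooth positive function on $\delta\setminus\{0\}$ that tends to $\varrho(0)=\infty$.

Extend the given isomorphism radially to $\Psi$ over $\delta\setminus\{0\}$, equal to the identity on the boundary. Over $\delta\setminus\{0\}$ the maps $\Psi\circ e$ and $e'$ are two families of collars. By uniqueness of collars we may change $\Psi$ by a fibrewise isotopy, cut off near $\partial\delta$, so that $\Psi\circ e=e'$ for $r\le\varrho(t)$ and $t$ near $0$. Then $e'\circ e^{-1}$ extends $\Psi$ over $0$.
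\end{proof}

\section{Constancy of the fibres}

Let $T$ be a smooth algebraic curve with a point $0$ and a local coordinate $s$. Let $\X\subset\Cc^3\times T$ be a hypersurface whose fibres $X_s$ are non-empty reduced surfaces with isolated singularities. Choose $R$ such that $X_0$ is smooth along, and transversal to, all spheres of radius at least $R$. For $s\neq0$, small with respect to $R$, put
$$W_s=X_s\setminus\operatorname{int}\Bb_R,\qquad\text{so that}\qquad\chi(W_s)=\chi(X_s)-\chi(X_s\cap\Bb_R).$$

\begin{proposition}
\label{pr:main}
Suppose that every connected component of $X_s$ meets $\Bb_R$, and that one of the following holds:
\begin{enumerate}
\item[(a)] the equation of $\X$ has the same degree on all fibres, and its part of top degree is square-free;
\item[(b)] no component of $X_0$ is elementary.
\end{enumerate}
Then $\chi(W_s)\ge0$. If $\chi(W_s)=0$ then $W_s$ is smooth. It is then also a product, except possibly when \textup{(a)} fails, a component of $X_s$ has a $\Cc^*$-fibration, and $H_1(W_s,\partial W_s;\Zz)\neq0$.
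\end{proposition}

We may make finite base changes and shrink $T$ to a disc. As $\X$ is normal, we may treat its components separately and suppose that $X_s$ is connected for $s\neq0$.

\subsection{Models}

Remove from $\X$ the curves of singular points of the fibres that go to infinity as $s\to0$. Apply resolution and semistable reduction at infinity \cite[7.17]{KM}. What remains of $\X$ becomes the complement of a divisor $D+E$ in a threefold $Y$ projective over $T$. Here $D$ is horizontal, and the central fibre is the reduced divisor $Y_0=S_0+E$, where $S_0$ is the closure of $X_0$. Away from $\Bb_R$ the space $Y$ is smooth and
$$\Delta=D+E+S_0$$
is snc. We write $E_i$ for the components of $E$, and $P=K_Y+\Delta$.

In case (a), the closure $\bar\X\subset\Pp^3\times T$ is smooth over $T$, and transversal to the plane at infinity, at all but finitely many points at infinity of its central fibre. So we may suppose that $Y$ maps to $\bar\X$ and that the image of $E$ is finite.

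Let $V$ be the $\Qq$-vector space of divisors spanned by $K_Y$, the components of $\Delta$ and one ample divisor. Let $\Theta$ be $\Delta$ or $\Delta-\frac12S_0$. A \defi{model} is a normal complex space, proper over a disc, obtained from $Y$ by a bimeromorphic map that extracts no divisor. We keep the same letters for it and for the transformed divisors, and we require:
\begin{enumerate}
\item[(M1)] the map is an isomorphism near $X_0$;
\item[(M2)] the elements of $V$ are $\Qq$-Cartier, and one of them is ample on every $E_i$;
\item[(M3)] away from $\Bb_R$, the pair $(Y,\Delta)$ is lc and $(Y,\Theta)$ is dlt;
\item[(M4)] in case (a), $Y\to\bar\X$ is holomorphic and the image of $E$ is finite.
\end{enumerate}
A model need not be projective.

\begin{lemma}
\label{lem:S0}
In a model, $S_0\setminus(D+E)=X_0$. The surface $S_0$ is normal, and $P|_{S_0}=K_{S_0}+\Gamma$, where $\Gamma=S_0\setminus X_0$ is reduced.
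\end{lemma}

\begin{proof}
The coordinates of $\Cc^3$ have no polar divisor outside $D+E$, so they are holomorphic there. A point of $S_0\setminus(D+E)$ is thus the limit of a bounded sequence of $X_0$, and it lies in $X_0$. Hence every curve of $\Gamma$ lies on $S_0$ and on $D+E$. Since $(Y,\Delta)$ is lc, $S_0$ is smooth at a general point of such a curve, and the different has coefficient $1$ along it. Finally $S_0$ is Cohen--Macaulay along $\Gamma$ by \cite[5.25]{KM}, and $X_0$ is normal.
\end{proof}

\subsection{One step of the program}

Let $\mathcal C\subset(V\otimes\mathbb R)^*$ be the closed cone spanned by the curves \emph{contained in $E$}. By (M2) and the cone theorem on the projective dlt surfaces $E_i$, it contains no line and is locally rational polyhedral where $K_Y+\Theta<0$.

\begin{lemma}
\label{lem:step}
Let $\Lambda$ be an extremal ray of $\mathcal C$ with $(K_Y+\Theta)\cdot\Lambda<0$. Suppose either that $\Theta=\Delta$, or that $P\cdot\Lambda=0$ and $S_0\cdot\Lambda>0$. There is a bimeromorphic morphism $\varphi:Y\to Z$ which contracts, in the central fibre, exactly the curves of $E$ whose class is in $\Lambda$. The relative canonical model $Y^+$ of $(Y,\Theta)$ over $Z$ is again a model. If $S_0\cdot\Lambda>0$, the fibres $Y_s$, $s\neq0$, are unchanged.
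\end{lemma}

\begin{proof}
Choose $M\in V$, non-negative on $\mathcal C$, with $\mathcal C\cap M^\perp=\Lambda$. By the base point free theorem, $M|_{E_i}$ is semiample. It defines a morphism $g_i$ that contracts the curves of $E_i$ with class in $\Lambda$.

\emph{First case: $E_i\cdot\Lambda<0$ for some $i$.} This happens if $S_0\cdot\Lambda>0$, because $S_0+E$ is principal. All curves of $\Lambda$ lie in $E_i$, and Lemma \ref{lem:contr} gives $\varphi$.

\emph{Second case: $E_i\cdot\Lambda\ge0$ for all $i$.} Then $\Theta=\Delta$. Two components $S,S'$ of the dlt divisor $\Delta$ meet along disjoint smooth curves. Such a curve $C$ has self-intersection $S'\cdot C$ on $S$.

We claim that no curve $C\subset E$ of $\Lambda$ lies on $S_0$. Otherwise $C^2\ge0$ on $S_0$ and $(K_{S_0}+\Gamma)\cdot C<0$. In case (a) this is impossible, since $C$ is exceptional over $\bar\X$. In case (b), the pull-back of $C$ to an snc completion would show that a component of $X_0$ is elementary. This proves the claim. It follows that every component of $Y_0$ is non-negative on $\Lambda$. Their sum is principal, so they all vanish on $\Lambda$.

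Suppose that some $g_i$ is not birational. Another component $S$ of $Y_0$ that meets $E_i$ cuts on it a non-zero effective divisor, of degree zero on all curves contracted by $g_i$. So $g_i$ maps onto a curve, and this divisor is a union of fibres. Thus $S$ contains a curve of $\Lambda$, whose self-intersection on $S$ is $0$. By the claim $S$ is some $E_j$, and $g_j$ is not birational either. As $Y_0$ is connected, we reach $S_0$ in this way, a contradiction.

So every $g_i$ is birational. A curve of $\Lambda$ in $E_i$ has negative self-intersection. It therefore lies on no other component of $Y_0$, and having degree zero on them it meets none. The union of these curves has a strongly pseudoconvex neighbourhood in $Y_0$. By \cite{Ri} it has a neighbourhood in $Y$ which is $1$-convex over a smaller disc. The Remmert reduction of this neighbourhood gives $\varphi$.

\emph{The new model.} In both cases $-(K_Y+\Theta)$ is $\varphi$-ample. Every element of $V$ is numerically proportional to it over $Z$. By the base point free theorem, it is a multiple of $K_Y+\Theta$ plus a pull-back from $Z$. The space $Y^+$ exists by finite generation, applied to a klt perturbation of $\Theta$. It is small over $Z$, and the elements of $V$ remain $\Qq$-Cartier on it. The divisor $M$ descends to a divisor that is ample on each $\varphi(E_i)$. So $M+\epsilon(K_{Y^+}+\Theta)$ is ample on the components of the new $E$, which gives (M2).

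By the negativity lemma, discrepancies of $\Theta$ do not decrease, and they increase over the exceptional locus \cite[3.38]{KM}. Hence $(Y^+,\Theta)$ is dlt. If $\Theta\neq\Delta$, the step is crepant for $\Delta$. This gives (M3). Only curves of $E$ and their deformations are contracted, which gives (M1) and (M4).
\end{proof}

For fixed $\Theta$, any sequence of such steps is finite. A step that contracts a divisor lowers $b_2(Y_s)$ or the number of components of $E$. The other steps are flips of curves of $E\subset\lfloor\Theta\rfloor$, and special termination applies \cite[Theorem 4.2.1]{F1}. Its proof uses only the growth of discrepancies and adjunction to the strata contained in $E$. These are projective here, so $Y$ itself need not be.

\begin{lemma}
\label{lem:U}
After any sequence of steps, $U_s=Y_s\setminus D$ is an open subset of $X_s$. We have $\chi(U_s)\le\chi(X_s)$, with equality only if $U_s=X_s$.
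\end{lemma}

\begin{proof}
Write $D\cap Y_s=D^\infty\sqcup D'$, where $D^\infty$ is the part at infinity and $D'$ lies over the singular points that we removed. The curve $D^\infty$ is connected, and it cannot be entirely contracted. We show by induction that $Y_s\setminus D^\infty$ is the modification, with exceptional curve $D'$, of an open set $X'\subset X_s$. Then $U_s$ is $X'$ minus a finite set.

A step acts on $Y_s$ by contracting disjoint trees of rational curves. For each tree $F$, the set $F\cap D$ is empty or connected, by the connectedness theorem \cite[5.48]{KM}. If $F$ misses $D^\infty$ then $F\subset D'$, because $X_s$ contains no compact curve; so $X'$ does not change. If $F$ meets $D^\infty$ then it misses $D'$, and $F\setminus D^\infty$ is removed from $X'$. The Euler characteristic of this set is the number of components of $F$ not in $D$, which is positive unless the set is empty.
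\end{proof}

For $p\in Y_0$, let $e(p)$ be the Euler characteristic of the intersection of $U_s$ with a small ball around $p$, for $0<|s|\ll1$. The integral of $e$ over $Y_0$ with respect to $\chi$ is $\chi(U_s)$, and its integral over $X_0$ is $\chi(X_s\cap\Bb_R)$. By Lemmas \ref{lem:S0} and \ref{lem:U},
\begin{equation}
\label{eq:int}
\chi(W_s)\ge\int_{Y_0\cap(D+E)}e\,d\chi,
\end{equation}
with equality if and only if $U_s=X_s$.

\subsection{First program: the inequality}

Take $\Theta=\Delta$, and perform steps until $P$ is nef on $E$. Let $\Gamma_i$ be the reduced curve cut on $E_i$ by the other components of $\Delta$, and put $E_i^\circ=E_i\setminus\Gamma_i$. Along $E_i^\circ$ the divisor $E_i$ is Cartier, so $P|_{E_i}=K_{E_i}+\Gamma_i$.

Let $p\in Y_0$ lie on at least two components of $\Delta$. By Lemma \ref{lem:cover}, near $p$ the set $U_s$ has an \'etale cover diffeomorphic to $\Cc^*\times\Cc$ or to $\Cc^*\times\Cc^*$. So $e(p)=0$. At a point $p\in E_i^\circ$ we have $e(p)\ge1$ by Lemma \ref{lem:milnor}, and $e(p)=1$ if $E_i$ is smooth at $p$. Now \eqref{eq:int} and Theorem \ref{th:BMY} give
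$$\chi(W_s)\ge\sum_i\chi(E_i^\circ)\ge\sum_i\Big(\tfrac13P^2\cdot E_i+\sum_{p\in\operatorname{Sing}E_i^\circ}\big(1-|G_p|^{-1}\big)\Big)\ge0.$$

From now on suppose that $\chi(W_s)=0$. Then $U_s=X_s$, each $E_i^\circ$ is smooth, and $P^2\cdot E_i=0$ for all $i$. The local descriptions above show that $W_s$ is smooth.

\subsection{Second program}

Take $\Theta=\Delta-\frac12S_0$. As long as $S_0$ is positive somewhere on the face $\mathcal C\cap P^\perp$, it is positive on an extremal ray of this face, and we perform the corresponding step. In these steps $P$ is pulled back from $Z$, and $Y_s$ does not change. So we reach a model in which $U_s=X_s$, the divisor $P$ is nef on $E$, all $P^2\cdot E_i$ vanish, and
\begin{equation}
\label{eq:stop}
S_0\cdot C\le0\quad\text{for every curve $C\subset E$ with $P\cdot C=0$.}
\end{equation}

\begin{lemma}
\label{lem:bdry}
Let $p\in D\cap S_0$ with $p\notin E$. Then $e(p)\ge0$. If $e(p)=0$, the germ $(Y,D)$ at $p$ is the quotient of $\Cc^3$, with coordinates $(s,u,v)$ and divisor $\{u=0\}$ or $\{uv=0\}$, by a finite diagonal group that fixes $s$ and contains no reflection.
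\end{lemma}

\begin{proof}
As $(Y,\Theta+\frac12S_0)$ is lc, $p$ is not an lc centre of $(Y,\Theta)$. So one or two components of $D$ pass through $p$. We work on the Cartier cover $(Y',D')$.

If there are two components, they are coordinate planes by Lemma \ref{lem:cover}. Since $(Y',D'+Y_0')$ is lc, $s$ is a third coordinate, and $e(p)=0$.

If there is one component, $D'$ is normal and Cartier. By adjunction the curve $C'=D'\cap Y_0'$ is reduced. If $C'$ is smooth, then $Y'$ is smooth, and $s$ and the equation of $D'$ are two coordinates. Again $e(p)=0$. In these two cases we choose coordinates that are eigenfunctions of the Galois group.

If $C'$ is singular, its Milnor fibre in $D'$ has $\chi\le0$. The surface $Y_0'$ is normal, and $(Y_0',C')$ is lc with $C'$ Cartier. So $Y_0'$ is a quotient singularity, and its nearby fibre has $\chi\ge1$ by Lemma \ref{lem:milnor}. The cover is \'etale off $D$, so $e(p)>0$.
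\end{proof}

\subsection{Case where $E$ has disappeared}

By \eqref{eq:int} and Lemma \ref{lem:bdry}, $e$ vanishes at all points of $D\cap S_0$. Use a partition of unity in the orbifold charts of the lemma. It lifts the radial direction of the disc to a vector field on $Y\setminus\operatorname{int}\Bb_R$, tangent to $D$ and to $\partial\Bb_R$. Its flow gives a diffeomorphism from $X_0\setminus\operatorname{int}\Bb_R$ to $W_s$. So $W_s$ is a product.

\subsection{Case where $E$ remains}

Let $E_i$ meet $S_0$. The lc divisor $P|_{E_i}$ is nef with square zero. By abundance it defines a fibration of $E_i$ over a point or a curve. By \eqref{eq:stop} and Zariski's lemma, the base is a curve and $S_0|_{E_i}$ is a combination of whole fibres. Hence every curve $C\subset S_0\cap E$ satisfies $P\cdot C=0$ and $E\cdot C=-S_0\cdot C=0$.

So each connected component $N$ of the divisor $E|_{S_0}$ is nef, with $N^2=0$ and $(K_{S_0}+\Gamma)\cdot N=0$. In case (a), $N$ would be exceptional over $\bar\X$, which is absurd. Thus (a) fails.

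\medskip
\emph{A $\Cc^*$-fibration.} The boundary of each component of $X_0$ is connected and supports a big divisor. So $N$ is not all of it, which gives $\Gamma\cdot N>0$ and $K_{S_0}\cdot N<0$. By Riemann--Roch on a resolution, $N$ is supported on a whole fibre of a $\Pp^1$-fibration of its component of $S_0$. The general fibre meets $D$ transversally in two points. Every component of $S_0$ meets $E$, so it has such a fibration, and $S_0\cap E$ is a union of fibres.

Remove from $S_0$ the preimages of small open discs around the images of these fibres, and call $Y_0^{\rm in}$ what is left. It contains $X_0\cap\Bb_R$. The part removed from $X_0$ is a $\Cc^*$-bundle over punctured discs, hence an open collar. The fibres over the boundary circles have trivial normal bundle in $Y$, so they deform to $Y_s$. There they are fibres of a $\Pp^1$-fibration $\rho$, which restricts to a $\Cc^*$-fibration of $X_s$. They cut $Y_s$ into a part $Y_s^{\rm in}$ close to $Y_0^{\rm in}$ and a part $\rho^{-1}(\Sigma)$. Here $\Sigma$ is a compact real surface, each component of which has non-empty boundary. Put $Q=X_s\cap\rho^{-1}(\Sigma)$. As in \eqref{eq:int},
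$$0=\chi(W_s)=\chi(Q)+\int_{D\cap Y_0^{\rm in}}e\,d\chi.$$

A fibre of a $\Cc^*$-fibration on a smooth affine surface is a disjoint union of affine lines and of at most one other curve, which is $\Cc^*$ or two crossing lines \cite[Chapter 3]{Mi}. So every fibre of $Q$ has $\chi\ge0$, and $\chi(Q)\ge0$. With Lemma \ref{lem:bdry} we conclude that $e=0$ on $D\cap Y_0^{\rm in}$, and that every non-empty fibre of $Q$ is a copy of $\Cc^*$, possibly multiple.

As in the previous case, a vector field identifies $W_s\cap Y_s^{\rm in}$ with $(X_0\setminus\operatorname{int}\Bb_R)\cap Y_0^{\rm in}$. It follows that
$$H_*(W_s,\partial W_s)\cong H_*(Q,\partial Q),$$
and that $W_s$ is a product if $Q\cong\partial Q\times[0,\infty)$.

\medskip
\emph{The piece $Q$.} Near a reduced fibre, $Q$ is a trivial $\Cc^*$-bundle \cite{Su}. Near a fibre of multiplicity $m$, the normalized base change of order $m$ is \'etale over $Q$ and has a reduced fibre with $\chi=0$. So it is a trivial bundle, on whose central fibre $\Zz/m$ acts freely, hence by rotations. Thus $Q$ is a Seifert $\Cc^*$-fibration over an orbifold $\Sigma^\circ$, which is $\Sigma$ with finitely many punctures and cone points.

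Suppose that $H_1(W_s,\partial W_s;\Zz)=0$. Then the orbifold homology group $H_1(\Sigma^\circ,\partial\Sigma;\Zz)$, being a quotient of $H_1(Q,\partial Q;\Zz)$, vanishes. So each component of $\Sigma$ is a disc with at most one puncture, and a punctured disc has no cone point. Over a disc without puncture, the Leray spectral sequence would give $H^3(Q,\partial Q;\Qq)\neq0$. This is impossible, because $W_s$ is built on $\partial W_s$ with handles of index at most $2$. Hence $Q$ is a $\Cc^*$-bundle over punctured discs, and $Q\cong\partial Q\times[0,\infty)$. This ends the proof of Proposition \ref{pr:main}.

\section{Continuity of the bifurcation set}

Let $\mathcal P$ be one of the following two sets of polynomials with isolated critical points and a fixed value of $\chi(G)$: those of degree $d$ with square-free top part, or the admissible ones of degree at most $d$. Their generic fibres are connected, since a polynomial $p\circ g$ with $\deg p\ge2$ has a surface of critical points.

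\subsection{Atypical values}

For $f\in\mathcal P$ and $c\in\Cc$ put $\nu_c(f)=\chi(G)-\chi(f^{-1}(c))$. Since $\chi(\Cc^3)=1$, we have $\sum_c\nu_c(f)=\mu+\lambda$.

\begin{lemma}
\label{lem:nu}
We have $\nu_c(f)\ge0$, and $\nu_c(f)>0$ if and only if $c$ is atypical.
\end{lemma}

\begin{proof}
Apply Proposition \ref{pr:main} to $X_s=f^{-1}(c+s)$. We have $\nu_c=\mu_c+\chi(W_s)\ge0$, where $\mu_c$ is the sum of the Milnor numbers on $X_0$. A typical value has $\nu_c=0$.

Conversely let $\nu_c=0$, so that $X_0$ is smooth and $\chi(W_s)=0$. If $W_s$ is not a product, then $f$ is admissible and $G$ has a $\Cc^*$-fibration. So $G$ is not of log general type, and $H_1(G,\Zz)=0$. For $A=\B\cup\{c\}$, the exact sequence
$$H_1(G)\to H_1(\Cc^3\setminus f^{-1}(A))\to H_1(\Cc\setminus A)\to0$$
then shows that the fibres over $A$ are irreducible. So $X_s\cap\Bb_R$ is connected and $H_1(W_s,\partial W_s)=H_1(X_s,X_s\cap\Bb_R)=0$. This contradicts Proposition \ref{pr:main}.

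Hence $W_s$ is a product. By Lemmas \ref{lem:collar} and \ref{lem:disc}, $f$ is trivial outside $\Bb_R$ over a small disc around $c$. It is trivial inside $\Bb_R$ by Ehresmann's theorem.
\end{proof}

\subsection{Reduction to algebraic families}
\label{ssec:red}

The space of pairs $(f,c)$ has a finite algebraic stratification such that, over each stratum, the fibres $f^{-1}(c)$ are topologically locally trivial and have a simultaneous snc completion. Being elementary depends only on the genera and intersection numbers of the boundary curves. Being of log general type is invariant in log smooth families \cite{HMX}. So $\mathcal P$ is constructible. By Lemma \ref{lem:nu}, so are the function $\#\B$ and the graph of the map
$$f\longmapsto\sum_c\nu_c(f)\,[c]\in\operatorname{Sym}^{\mu+\lambda}(\Pp^1).$$

A point in the closure of a constructible set is reached by an algebraic curve whose general point lies in the set. It is therefore enough to check the continuity of this map along algebraic curves $T\to\mathcal P$.

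In the same way, cut a constructible set into finitely many irreducible smooth pieces. Two points of a piece are joined by an irreducible curve, and so are a piece and a point of its closure. So an invariant that is locally constant along all algebraic curves in the set is constant on its connected components.

Thus, for Theorems \ref{th:BT}, \ref{th:adm} and \ref{th:cont}, we may suppose that $(f_s)$ is an algebraic family $T\to\mathcal P$, and compare $f_0$ with $f_s$ for small $s\neq0$.

\subsection{The generic fibre}
\label{ssec:gen}

Fix a general $t\in\Cc$ and put $X_s=f_s^{-1}(t)$. These are generic fibres, so $\chi(W_s)=0$. If the polynomials are admissible and $X_s$ has a $\Cc^*$-fibration, then $H_1(X_s,\Zz)=0$. As $X_0$ is connected, this gives $H_1(W_s,\partial W_s;\Zz)=0$. So in all cases \emph{$W_s$ is a product}, by Proposition \ref{pr:main}.

There is a finite set $K\subset\Cc$, containing $\B(0)$, with the following property: over any compact set disjoint from $K$, the fibres of $f_0$ are transversal to all large spheres \cite{NZ,JK}. Let $\Omega\subset\Cc\setminus K$ be a compact connected surface, disjoint from $\B(s)$ for small $s$. Choose $R'$ such that the fibres of $f_0$ over $\Omega$ are transversal to all spheres of radius at least $R'$.

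\begin{lemma}
\label{lem:omega}
For small $s$, the bundles $f_0^{-1}(\Omega)\cap\Bb_{R'}$ and $f_s^{-1}(\Omega)\cap\Bb_{R'}$ over $\Omega$ are isomorphic. Any such isomorphism extends to $f_0^{-1}(\Omega)\to f_s^{-1}(\Omega)$.
\end{lemma}

\begin{proof}
The first assertion is Ehresmann's theorem. By isotopy extension, $f_s^{-1}(\Omega)\setminus\operatorname{int}\Bb_{R'}$ is a bundle over $\Omega$. Its fibre over one general point is a product, and $\Omega$ is connected. The same holds for $f_0$, and we apply Lemma \ref{lem:collar}.
\end{proof}

\subsection{Absence of vanishing cycles}
\label{ssec:van}

Let $F(x,s)=(f_s(x),s)$, and let $\K$ be the extension by zero of $RF_!\Zz$ to $\Pp^1\times T$. Its stalk at a finite point $(t,s)$ is $H_c^*(f_s^{-1}(t))$.

\begin{lemma}
\label{lem:phi}
The complex of vanishing cycles $\phi_s\K$ on $\Pp^1\times\{0\}$ is zero.
\end{lemma}

\begin{proof}
A product has no cohomology with compact supports. So by paragraph \ref{ssec:gen} the stalk of $\phi_s\K$ at a general $t$ is zero, and $\phi_s\K$ has finite support. The direct image of $\K$ on $T$ is the constant complex $H_c^*(\Cc^3)$. Since $\phi_s$ commutes with proper direct images, $\phi_s\K$ has no hypercohomology. A complex with finite support and no hypercohomology is zero.
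\end{proof}

We now prove Theorem \ref{th:cont}. Let $\delta$ be a small closed disc centred at $c\in\B(0)$. For small $s$, Lemma \ref{lem:phi} gives
\begin{equation}
\label{eq:stalk}
\K_{(c,0)}\cong R\Gamma(\delta\times\{s\},\K).
\end{equation}
Taking Euler characteristics, we get $\nu_c(f_0)=\sum_{c'\in\delta}\nu_{c'}(f_s)$. The total sum of the $\nu_{c'}(f_s)$ is constant and its terms are non-negative. So $\sum_c\nu_c(f_s)[c]$ is continuous at $s=0$. By Lemma \ref{lem:nu}, so is $\B(s)$. The assertion on large circles is Lemma \ref{lem:omega}, with $\Omega$ a large annulus.

\section{Constancy of the topological type}

We prove Theorems \ref{th:BT} and \ref{th:adm}. We keep the algebraic family of paragraph \ref{ssec:red}, now with $\#\B(s)$ constant. By Theorem \ref{th:cont}, $\B(s)=\{c_1(s),\dots,c_k(s)\}$, where the $c_i(s)$ are holomorphic algebraic functions with distinct values $c_i=c_i(0)$.

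\subsection{Affine part}
\label{ssec:aff}

Let $p$ be a critical point of $f_0$ with value $c_i$. The critical points of $f_s$ near $p$ all have the value $c_i(s)$. By the non-splitting theorem \cite{Le} there is only one, and its Milnor number is constant. So Theorem \ref{th:local} applies at $p$. Choose a Milnor ball for $f_0$ at $p$, inside the domain of the maps $h_s$.

We make the following choices, in this order.
\begin{itemize}
\item A radius $R$ such that the interior of $\Bb_R$ contains the Milnor balls, and the fibres $f_0^{-1}(c_i)$ are transversal to all spheres of radius at least $R$.
\item Small disjoint closed discs $\delta_i$ centred at the $c_i$, with $\partial\delta_i\cap K=\varnothing$, over which the fibres of $f_0$ are transversal to $\partial\Bb_R$ and to the Milnor spheres.
\item A compact connected surface $\Omega\subset\Cc\setminus K$ that meets each $\delta_i$ along $\partial\delta_i$, such that $\Omega\cup\bigcup\delta_i$ is a closed topological disc.
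\item A radius $R'>R$ as in Lemma \ref{lem:omega}.
\end{itemize}
Compose $f_s$ with a diffeomorphism of $\Cc$, close to the identity, which is the translation by $c_i-c_i(s)$ near $\delta_i$ and the identity outside small neighbourhoods of the discs. The resulting map $g_s$ has atypical values $c_1,\dots,c_k$, and Lemma \ref{lem:omega} holds for it with the same proof. Put
$$A_s=\Big(g_s^{-1}\big(\textstyle\bigcup\delta_i\big)\cap\Bb_R\Big)\cup\big(g_s^{-1}(\Omega)\cap\Bb_{R'}\big).$$

Away from the critical points, the family $(A_s,g_s)$ is trivialized by a vector field tangent to the spheres. Near them it is trivialized by Theorem \ref{th:local}. On a shell around a Milnor sphere, the two trivializations differ by an embedding that preserves the fibres of $f_0$ and is close to the inclusion. The deformation theorem of Edwards and Kirby \cite[Theorem 5.1]{EK} is continuous in the embedding. Applied fibrewise, it makes this embedding the identity in the middle of the shell, and so patches the two trivializations. For small $s$ we get homeomorphisms
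$$\Phi:A_0\to A_s,\qquad g_s\circ\Phi=f_0,$$
which depend continuously on $s$, respect the spheres and are smooth outside the Milnor balls.

\subsection{The atypical fibres}

Fix $i$ and put $X_s=f_s^{-1}(c_i(s))$. On $\delta_i\times\{s\}$ the complex $\K$ is locally constant away from $c_i(s)$. So \eqref{eq:stalk} says that the specialization map $H_c^*(X_0)\to H_c^*(X_s)$ is an isomorphism.

The same is true for the open subsets $X_s\cap\operatorname{int}\Bb_R$, by paragraph \ref{ssec:aff}. Their complement for $s=0$ is a product. The exact sequence of an open subset gives
$$H_c^*(W_s;\Zz)=0.$$
In particular $\chi(W_s)=0$, and no component of $X_s$ misses $\Bb_R$. By Proposition \ref{pr:main}, $W_s$ is smooth. Then $H_*(W_s,\partial W_s;\Zz)=0$ by duality. By the same proposition, \emph{$W_s$ is a product}.

\subsection{Gluing}

By Lemma \ref{lem:omega}, $\Phi$ extends to $f_0^{-1}(\Omega)$. Next consider the two submersions
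$$f_0^{-1}(\delta_i)\setminus\operatorname{int}\Bb_R\quad\text{and}\quad g_s^{-1}(\delta_i)\setminus\operatorname{int}\Bb_R$$
over $\delta_i$. They are bundles away from $c_i$, and their fibres over $c_i$ are products. The map $\Phi$ identifies their fibrewise boundaries, and also their restrictions to $\partial\delta_i$. By Lemma \ref{lem:disc}, $\Phi$ extends to $f_0^{-1}(\delta_i)$.

It is now defined over the closed disc $\Omega\cup\bigcup\delta_i$. Outside this disc, $f_0$ and $g_s$ are bundles over a region that retracts onto its boundary, so $\Phi$ extends to $\Cc^3$. Hence $f_0$ and $f_s$ are topologically equivalent, and Theorems \ref{th:BT} and \ref{th:adm} are proved.

\subsection{Tame polynomials}

We prove Corollary \ref{cor:tame}. For a tame polynomial, $\lambda=0$, the bifurcation set is the set of critical values, and $G$ is a bouquet of $2$-spheres \cite{Br}. By Theorem \ref{th:adm} it is enough to show that no fibre of any $f_s$ is elementary.

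First, the intersection form does not depend on $s$. Take an algebraic curve in the constructible set of polynomials with isolated critical points, $H_1(G,\Zz)=0$ and given $\chi(G)$. For its generic fibres, $H_1(W_s,\partial W_s)=0$. The group $H_2(W_s,\partial W_s)$ is free, as there are no handles of index $3$, and its rank is $\chi(W_s)=0$. So $X_s\cap\Bb_R\subset X_s$ induces an isometry on $H_2$. We conclude by paragraph \ref{ssec:red}.

Now let $X$ be a fibre of a tame polynomial. It is irreducible, as in Lemma \ref{lem:nu}. Suppose that it is elementary. Let $(\bar X,\Gamma)$ be an snc completion and $\pi:\tilde X\to\bar X$ the minimal resolution. We have $H^0(\bar X,\omega_{\bar X}(\Gamma))=0$. Since $\Gamma$ is connected and supports a nef and big divisor, $H^1(\tilde X,\omega_{\tilde X}(\Gamma))=0$ by Ramanujam's vanishing theorem. Hence the skyscraper sheaf $\omega_{\bar X}/\pi_*\omega_{\tilde X}$ has no sections, and $X$ has only rational double points. By tameness and simultaneous resolution, $G$ is diffeomorphic to $X'=\tilde X\setminus\Gamma$.

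The surface $X'$ has no logarithmic $2$-form, so $H^2(X')$ is pure of type $(1,1)$. Therefore $H_2(X',\Qq)$ embeds in the orthogonal complement of the components of $\Gamma$ in $H_2(\tilde X,\Qq)$. As $p_g(\tilde X)=0$, this complement is negative definite by the Hodge index theorem. This contradicts the hypothesis on $G(0)$.

\begin{thebibliography}{HMX}

\bibitem[Bo1]{Bo1} A.~Bodin, \emph{Invariance of Milnor numbers and topology of complex polynomials}, Comment. Math. Helv. 78 (2003), 134--152.

\bibitem[Bo2]{Bo2} A.~Bodin, \emph{Newton polygons and families of polynomials}, arXiv:math/0305377.

\bibitem[BT]{BT} A.~Bodin and M.~Tib\u ar, \emph{Topological equivalence of complex polynomials}, Adv. Math. 199 (2006), 136--150.

\bibitem[Br]{Br} S.~A.~Broughton, \emph{Milnor numbers and the topology of polynomial hypersurfaces}, Invent. Math. 92 (1988), 217--241.

\bibitem[DH]{DH} O.~Das and C.~Hacon, \emph{On the minimal model program for K\"ahler $3$-folds}, arXiv:2306.11708.

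\bibitem[EK]{EK} R.~Edwards and R.~Kirby, \emph{Deformations of spaces of imbeddings}, Ann. of Math. 93 (1971), 63--88.

\bibitem[Fk]{Fk} A.~Fujiki, \emph{On the blowing down of analytic spaces}, Publ. RIMS 10 (1975), 473--507.

\bibitem[F1]{F1} O.~Fujino, \emph{Special termination and reduction to pl flips}, in: Flips for 3-folds and 4-folds, Oxford Univ. Press, 2007, 63--75.

\bibitem[F2]{F2} O.~Fujino, \emph{Minimal model program for projective morphisms between complex analytic spaces}, arXiv:2201.11315.

\bibitem[F3]{F3} O.~Fujino, \emph{Cone and contraction theorem for projective morphisms between complex analytic spaces}, arXiv:2209.06382.

\bibitem[HZ]{HZ} H\`a H.~V. and A.~Zaharia, \emph{Families of polynomials with total Milnor number constant}, Math. Ann. 304 (1996), 481--488.

\bibitem[HMX]{HMX} C.~Hacon, J.~McKernan and C.~Xu, \emph{Boundedness of moduli of varieties of general type}, J. Eur. Math. Soc. 20 (2018), 865--901.

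\bibitem[JK]{JK} Z.~Jelonek and K.~Kurdyka, \emph{On asymptotic critical values of a complex polynomial}, J. Reine Angew. Math. 565 (2003), 1--11.

\bibitem[K+]{K+} J.~Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque 211 (1992).

\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Ku]{Ku} V.~Kulikov, \emph{Degenerations of K3 surfaces and Enriques surfaces}, Math. USSR Izv. 11 (1977), 957--989.

\bibitem[La]{La} A.~Langer, \emph{Logarithmic orbifold Euler numbers of surfaces with applications}, Proc. London Math. Soc. 86 (2003), 358--396.

\bibitem[Le]{Le} L\^e D.~T., \emph{Une application d'un th\'eor\`eme d'A'Campo \`a l'\'equisingularit\'e}, Indag. Math. 35 (1973), 403--409.

\bibitem[LR]{LR} L\^e D.~T. and C.~P.~Ramanujam, \emph{The invariance of Milnor's number implies the invariance of the topological type}, Amer. J. Math. 98 (1976), 67--78.

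\bibitem[Mi]{Mi} M.~Miyanishi, \emph{Open algebraic surfaces}, CRM Monograph Series 12, Amer. Math. Soc., 2001.

\bibitem[NZ]{NZ} A.~N\'emethi and A.~Zaharia, \emph{On the bifurcation set of a polynomial function and Newton boundary}, Publ. RIMS 26 (1990), 681--689.

\bibitem[OAI]{OAI} OpenAI, \emph{Topological triviality of $\mu$-constant families of surface singularities}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[Ri]{Ri} O.~Riemenschneider, \emph{Familien komplexer R\"aume mit streng pseudokonvexer spezieller Faser}, Comment. Math. Helv. 51 (1976), 547--565.

\bibitem[Su]{Su} M.~Suzuki, \emph{Sur les op\'erations holomorphes du groupe additif complexe sur l'espace de deux variables complexes}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977), 517--546.

\bibitem[Ti]{Ti} M.~Tib\u ar, \emph{Polynomials and vanishing cycles}, Cambridge Tracts in Math. 170, 2007.

\end{thebibliography}

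\end{document}
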